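# A classification of the analytic plateau extensions of Starobinsky inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the general form of the $F(R)$ gravity models in which both $F(R)$ and the inflaton potential $V(\phi)$ are elementary functions, without assuming any ansatz. If the potential has an asymptotic plateau, there are exactly two classes. In the first, $dF/dR$ is algebraic and the plateau is approached exponentially, with a rational exponent. In the second, it is approached as $\phi^{-k}$ with rational $k$. Every positive rational exponent of either kind occurs in a one-parameter extension of the Starobinsky model that is stable for all $R\geqslant0$ and has a monotonic potential. The possible large-$N_e$ limits of $N_e(1-n_s)$ are therefore the rational numbers in $(1,2]$. The E- and T-model $\alpha$-attractors have an elementary $F(R)$ dual if and only if $\sqrt\alpha$ is rational. For $k=1$ we give both functions by Cardano's formula. At unit deformation parameter, this model predicts $n_s\approx0.974$ and $r\approx0.012$ for 54 e-folds.

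## 1 Introduction

A Weyl transformation turns $F(R)$ gravity into Einstein gravity with a canonical scalar field [1]. The Starobinsky model [2] is simple in both descriptions,

$$F=\frac{M_{Pl}^2}{2}\Big(R+\frac{R^2}{6m^2}\Big),\qquad V=V_0(1-y)^2, \tag{1.1}$$

where $y=\exp(-\sqrt{2/3}\,\phi/M_{Pl})$ and $V_0=\frac34m^2M_{Pl}^2$. For $R\geqslant0$ it obeys the stability conditions

$$F_{,R}>0,\qquad F_{,RR}>0. \tag{1.2}$$

In general, passing between the two descriptions requires inverting $F_{,R}$, and the closed form is lost.

Ivanov, Ketov, Pozdeeva and Vernov [3] asked for extensions of (1.1) that keep *both* $F$ and $V$ elementary. They studied five examples, obtained by adding an $R^3$, $R^4$ or $R^{3/2}$ term or by deforming $V$ polynomially in $y$. They expected the list to remain short, because equations of degree above four are not generally solvable. Related models with an $(R+R_0)^{3/2}$ term appear in Refs. [4–6]. The $R+R^p$ model [7] is also elementary in both frames, but has no plateau for $p\neq2$. The $F(R)$ duals of the $\alpha$-attractors [8] were studied in Ref. [9], and Ref. [10] remarks that the reconstruction equation cannot be solved for general $\alpha$. We know of no classification. All the elementary plateau models known to us give $n_s\simeq1-2/N_e$.

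Whether that last property is unavoidable now matters observationally. The combined CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI data raises the tilt to $0.9728\pm0.0029$ [11]. The Planck–ACT–DESI value is $0.9743\pm0.0034$ [12]. Higher powers of $R$ can produce such values [13, 14], but they remove the asymptotic plateau. Inverse-power plateaus are a known alternative [15, 16], and Galiautdinov [17] obtained one from a closed-form $F(R)$ containing logarithms. We are not aware of an earlier model of this kind that is elementary in both frames.

In this paper we find all the ways in which an elementary model can approach a plateau, and realize every allowed exponent by an extension of (1.1). Section 2 fixes the notation and states the classical theorems we use. Section 3 derives the general form of an elementary model. Section 4 classifies the plateaus. Section 5 constructs the new models, and Section 6 concludes.

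## 2 Setup

### 2.1 Duality transformations

Define $\sigma=R/(3m^2)$, $x=1/y$, $u=\ln x$ and $F=2V_0f(\sigma)$. The duality is then a Legendre transformation,

$$x=f_{,\sigma},\qquad U(x)=x\sigma-f,\qquad \sigma=U_{,x},\qquad V=\frac{2V_0U}{x^2}. \tag{2.1}$$

The Starobinsky model has $x=1+\sigma$. We assume that $f$ is real-analytic and obeys (1.2) for all sufficiently large $\sigma$.

A model has a *plateau* if $x$ is unbounded and $V\to V_\infty\in(0,\infty)$ as $x\to\infty$. Since $U$ is convex, this implies

$$\sigma/x\to V_\infty/V_0 . \tag{2.2}$$

We call a continuous family of models with parameter $\delta\geqslant0$ an *admissible extension* if:

- it equals (1.1) at $\delta=0$;
- $F$ is analytic and obeys (1.2) for all $R\geqslant0$, with $F(0)=0$ and $F_{,R}(0)=M_{Pl}^2/2$;
- $V$ is strictly increasing for $\phi>0$.

### 2.2 Slow-roll observables

With $\ell=V_{,u}/V$, the slow-roll parameters are $\epsilon=\ell^2/3$ and $\eta=\frac23(\ell^2+\ell_{,u})$. Hence

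$$n_s=1-\frac23\ell^2+\frac43\ell_{,u},\qquad r=\frac{16}{3}\ell^2,\qquad N_e=\frac32\int_{u_{\rm end}}^{u}\frac{du}{\ell}, \tag{2.3}$$

where $\ell(u_{\rm end})=\sqrt3$.

### 2.3 Elementary functions

Following Liouville, a function is *elementary* if it is built from its argument and complex constants by finitely many algebraic operations, exponentials and logarithms. Taking a root of any polynomial equation counts as an algebraic operation. Our impossibility results therefore also cover the narrower class used in Ref. [3], where only radicals are allowed.

A model is elementary if $f(\sigma)$ and $U(x)$, or equivalently $F(R)$ and $V(\phi)$, are both elementary. Below, "irrational" refers to any number in $\mathbb C\setminus\mathbb Q$. We use three theorems.

*Ritt's theorem* [18]. An elementary function with an elementary inverse is a finite composition of algebraic functions, exponentials and logarithms.

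*Liouville's theorem* [19]. Let $\mathcal L$ be a field with a derivation $D$ and constants $\mathbb C$. If $w\in\mathcal L$ has a primitive in an elementary extension with the same constants, then

$$w=Dg+\sum_jc_j\,\frac{Dg_j}{g_j},\qquad g,g_j\in\mathcal L,\quad c_j\in\mathbb C. \tag{2.4}$$

*Ax's theorem* [20]. In a differential field of characteristic zero, let $DE_l=E_l\,Dt_l$ and $E_l\neq0$ for $l=1,\dots,n$. If the $t_l$ are linearly independent over $\mathbb Q$ modulo constants, then the $t_l$ and $E_l$ generate a field of transcendence degree at least $n+1$ over the constants.

Suppose that a $\mathbb C$-linear derivation $\partial$ of $\mathcal L$ commutes with $D$. Applying it to (2.4) gives

$$\partial w=D\Lambda,\qquad \Lambda=\partial g+\sum_jc_j\,\frac{\partial g_j}{g_j}\in\mathcal L. \tag{2.5}$$

## 3 The general form of an elementary model

### 3.1 Chains of exponentials and logarithms

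In an elementary model, $x(\sigma)$ and its inverse $\sigma(x)$ are both elementary, by (2.1). We work with germs of meromorphic functions at a generic point. Ritt's theorem gives fields

$$K_0\ni x,\quad K_1,\quad\dots,\quad K_n\ni\sigma,$$

each consisting of all germs algebraic over one nonconstant function. Neighbouring fields are linked by a nonconstant pair $t_l$, $E_l=e^{t_l}$, with one member in $K_{l-1}$ and the other in $K_l$.

Choose the shortest such chain. It has the following property.

**(R)** If $t_l,t_{l+1}\in K_l$, no nontrivial integer combination of them is constant. If $E_l,E_{l+1}\in K_l$, no nontrivial product of their integer powers is constant.

Indeed, either relation would make the other two members algebraically dependent. Then $K_{l-1}=K_{l+1}$, and the chain could be shortened.

We claim that *(R) makes the $t_l$ linearly independent over $\mathbb Q$ modulo constants, and makes $K_0,\dots,K_n$ algebraically independent over the constants.*

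Use induction on $n$, and suppose that $\sum q_lt_l$ is constant, with integers $q_l$ and $q_n\neq0$. Then $\prod E_l^{q_l}$ is also constant. Of these two relations, take the one whose last term belongs to $K_{n-1}$. All its terms lie in the independent fields $K_0,\dots,K_{n-1}$, so the part lying in $K_{n-1}$ is constant by itself. That part involves only $l=n-1$ and $l=n$, which contradicts (R) or the nonconstancy of $t_n$. Thus the $t_l$ are independent. Ax's theorem then gives transcendence degree $n+1$, proving the claim.

This argument uses only (R), the equations $DE_l=E_lDt_l$, and the fact that the constants in each $K_l$ are $\mathbb C$. It therefore applies to a copy of the chain in any differential field.

### 3.2 The condition imposed by each link

We now use the fact that $U=\int\sigma\,dx$ is itself elementary. Fix a link $i$ and put

$$D=d/dt_i,\qquad \mathcal A=K_0\cdots K_{i-1},\qquad \mathcal B=K_i\cdots K_n .$$

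The operator $d/dt_l$ preserves $K_{l-1}$ and $K_l$, and $dt_l/dt_{l+1}\in K_l$. By the chain rule, $D$ preserves $\mathcal A$ and $\mathcal B$.

Algebraically independent extensions of $\mathbb C$ are linearly disjoint [21]. Hence $\mathcal{AB}$ is the fraction field of $\mathcal A\otimes_{\mathbb C}\mathcal B$, and it has a derivation $\partial$ equal to zero on $\mathcal A$ and to $D$ on $\mathcal B$. This derivation commutes with $D$. Equation (2.5) with $w=\sigma Dx$ gives

$$Dx\,D\sigma=D\Lambda,\qquad \Lambda\in\mathcal{AB}. \tag{3.1}$$

In fact $\Lambda\in\mathcal A\otimes\mathcal B$. To see this, consider the elements $p$ of this ring for which $p\Lambda$ also lies in the ring. They form a nonzero ideal, which is $D$-stable by (3.1). If the ideal were proper, it would lie in a maximal proper $D$-stable ideal $\mathfrak p$, and such an ideal is prime in characteristic zero [22]. The fraction field of $(\mathcal A\otimes\mathcal B)/\mathfrak p$ contains copies of the differential fields $\mathcal A$ and $\mathcal B$, and so a copy of the chain. The link $i$ is preserved because $Dt_i=1$ and $DE_i=E_i$. By Sec. 3.1 the two copies are algebraically independent. This forces $\mathfrak p=0$, a contradiction.

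Write $\Lambda=\sum a_j\otimes b_j$ with the fewest possible terms. The $a_j$ then form a basis of a finite-dimensional space $X\subset\mathcal A$, and the $b_j$ a basis of $Y\subset\mathcal B$. Reducing (3.1) modulo $X\otimes\mathcal B$ gives

$$[Dx]\otimes D\sigma=\sum_j[Da_j]\otimes b_j\quad\text{in }(\mathcal A/X)\otimes\mathcal B. \tag{3.2}$$

If $Dx\in X$, this shows that $DX\subset X$. If $Dx\notin X$, it shows that $D\sigma\in Y$, and the symmetric argument gives $DY\subset Y$.

So $x$ or $\sigma$ obeys a linear differential equation with constant coefficients. In other words, *for every link $i$, either $x$ or $\sigma$ is an exponential polynomial* $\sum_\lambda p_\lambda(t_i)e^{\lambda t_i}$.

### 3.3 The four possible types

Suppose that $x$ is an exponential polynomial in $t_i$. Acting on $x$ with polynomials in $D$ shows that $\mathcal A$ contains every exponential $e^{\lambda t_i}$ that occurs. It also contains $t_i$ if some $p_\lambda$ is nonconstant.

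If a rational $\lambda\neq0$ occurs, then $E_i$ is algebraic over $\mathcal A$, so $E_i\in K_{i-1}$.

If an irrational $\lambda$ occurs, the functions $t_1,\dots,t_i,\lambda t_i$ and their exponentials lie in $\mathcal AK_i$. This field has transcendence degree $i+1$, so Ax's theorem gives

$$(\lambda-q_i)\,t_i=\sum_{l<i}q_lt_l+\text{const},\qquad q_l\in\mathbb Q. \tag{3.3}$$

The part of (3.3) lying in each $K_l$ is constant. Hence $i\geqslant2$, both $t_{i-1}$ and $t_i$ belong to $K_{i-1}$, $q_{i-1}\neq0$, and $q_l=0$ for $l<i-1$. It follows that $e^{\lambda t_i}\propto E_{i-1}^{q_{i-1}}E_i^{q_i}$. Here $E_i\in K_i$ is transcendental over $\mathcal A$, so $q_i=0$ and $e^{\lambda t_i}\in K_{i-2}$.

Since $x\in K_0$ and the fields are independent, three cases remain.

1. $E_i\in K_{i-1}$. Then $t_i\notin\mathcal A$ and all the $\lambda$ are rational. Thus $i=1$, and $x$ is a Laurent polynomial in a root of $e^{t_1}$, with $t_1\in K_1$.
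2. $t_i\in K_{i-1}$ and only $\lambda=0$ occurs. Then $i=1$, and $x$ is a polynomial in $\ln E_1$, with $E_1\in K_1$.
3. $t_i\in K_{i-1}$ and an irrational $\lambda$ occurs. Then $x\in K_{i-2}[t_i]$, so $i=2$ and all the $p_\lambda$ are constant. Thus $x$ is a Laurent polynomial in a root of $E_1$. Up to a constant factor, this root is an irrational power of $E_2\in K_2$.

Let $j$ be the largest index for which $x$ is an exponential polynomial in $t_j$, with $j=0$ if there is none. If $j=n$, then $\sigma\in K_j$. Otherwise $\sigma$ is an exponential polynomial in $t_{j+1}$, and the same analysis applies from the other end of the chain. Setting $K=K_j$, we have proved the following.

**Theorem 1.** *For every elementary model there is a field $K$ of algebraic functions of one variable such that each of $x$ and $\sigma$ has one of four types:*

| Type | Form, with $a\in K$ |
|---|---|
| algebraic | $a$ |
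| logarithmic | a polynomial in $\ln a$ |
| exponential | a Laurent polynomial in $e^{a}$ |
| power | a Laurent polynomial in an irrational power of $a$ |

When neither type is algebraic, we write $x=P(\xi)$ and $\sigma=Q(\zeta)$. Here $\xi\in K_0$ and $\zeta\in K_n$ are the logarithms, exponentials or powers of elements $a,b\in K$. By Sec. 3.1, $\xi$ and $\zeta$ are algebraically independent over $K$.

If both types are logarithmic or power, then $a=E_j$ and $b=E_{j+1}$. In that case

$$da/a\ \text{ and }\ db/b\ \text{ are linearly independent over }\mathbb C. \tag{3.4}$$

Otherwise, comparing residues would make their ratio rational, contrary to (R).

### 3.4 Restrictions on pairs of types

On $K(\xi,\zeta)$ put $D=d/da$. Let $\partial_1=\partial/\partial\xi$ if $x$ is of logarithmic type and $\partial_1=\xi\,\partial/\partial\xi$ otherwise, and define $\partial_2$ similarly with $\zeta$. These three derivations commute. Since $xD\sigma$ has the elementary primitive $f$, Eq. (2.5) gives $\Lambda_1,\Lambda_2\in K(\xi,\zeta)$ with

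$$D\Lambda_1=(\partial_1x)D\sigma,\qquad D\Lambda_2=x\,D\partial_2\sigma,\qquad \partial_2\Lambda_1=\partial_1\Lambda_2. \tag{3.5}$$

*Both types logarithmic.* Let $T=\partial_1^{\deg P-1}\partial_2^{\deg Q-1}$. The first two equations give $T\Lambda_1=c\,\zeta+\text{const}$ with $c\neq0$, and $T\Lambda_2=\text{const}$. This contradicts the third equation, so the pair never occurs.

*Both types exponential or power.* Let $\xi^{d_1}$ and $\zeta^{d_2}$ be nonconstant monomials of $P$ and $Q$. Expand $\Lambda_1$ in Laurent series in $1/\xi$ and $1/\zeta$. Since $D$ does not mix different monomials, there is $C\in K$ with

$$D\big(C\xi^{d_1}\zeta^{d_2}\big)=\xi^{d_1}D\zeta^{d_2}. \tag{3.6}$$

*A power and a logarithm.* By symmetry, let $x$ be of power type. Apply $\partial_2^{\deg Q-1}$ to the first equation of (3.5) and expand in $1/\xi$. This gives $D(C\xi^{d_1})=\xi^{d_1}Db/b$ with $C\in K(\zeta)$. Then $\xi^{d_1}\partial_2C$ is constant, so $\partial_2C=0$ and $C\in K$.

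For the power–power and power–logarithm pairs, these equations take the common form

$$dC+C\Big(\mu\,\frac{da}{a}+\nu\,\frac{db}{b}\Big)=\frac{db}{b} \tag{3.7}$$

after a rescaling of $C$. Here $\xi^{d_1}=a^\mu$ with $\mu$ irrational. In the power case $\zeta^{d_2}=b^\nu$, and in the logarithmic case $\nu=0$.

By (3.4), $C$ is nonconstant. It therefore has a pole, of some order $p\geqslant1$, on the compact Riemann surface of $\mathbb C(a,b,C)$. The right-hand side of (3.7) has only simple poles, so the leading pole on the left must cancel:

$$\mu\operatorname{ord}a+\nu\operatorname{ord}b=p. \tag{3.8}$$

This is impossible for $\nu=0$, so the power–logarithm pair never occurs. For the power–power pair it implies

$$\nu/\mu\notin\mathbb Q,\qquad (\operatorname{Re}\mu,\operatorname{Re}\nu)\neq(0,0). \tag{3.9}$$

## 4 Elementary models with a plateau

### 4.1 The inflaton potential

Now assume a plateau, so that $\ln\sigma=\ln x+O(1)$. Continue the algebraic relation between $a$ and $b$ to $x\to+\infty$, avoiding the finitely many zeros and singular points of $\xi(x)$ and $\zeta(\sigma)$. For the algebraic type we take $a=x$, or $b=\sigma$.

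Replacing $\xi$ by $1/\xi$ if necessary, we have $\xi\to\infty$ and $x\sim\text{const}\cdot\xi^{d_1}$ with $d_1\geqslant1$. Therefore

$$\ln a=\begin{cases}\ln x&\text{(algebraic)},\\ \text{const}\cdot x^{1/d_1}\,(1+o(1))&\text{(logarithmic)},\\ \ln\ln x+O(1)&\text{(exponential)},\\ \mu^{-1}\ln x+O(1)&\text{(power)}.\end{cases} \tag{4.1}$$

The same list holds for $\ln b$, with $d_2$ and $\nu$ in place of $d_1$ and $\mu$. Whenever $a$ tends to $0$ or $\infty$, the Puiseux expansion of the algebraic function $b(a)$ gives

$$\ln b=q\ln a+O(1),\qquad q\in\mathbb Q. \tag{4.2}$$

If $x$ is of algebraic or exponential type, then $a\to\infty$, and (4.1) and (4.2) force $\sigma$ to have the same type. The same holds with $x$ and $\sigma$ exchanged.

By Sec. 3.4, the only other candidate is the power–power pair. By (3.9) and symmetry we may take $\operatorname{Re}\mu\neq0$, so that $a$ tends to $0$ or $\infty$. Then (4.2) makes $\mu/\nu$ rational, contradicting (3.9). Two classes remain.

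*Class I: both types are algebraic.* Then $\sigma$ is a convergent Puiseux series in $1/x$. Integrating it shows that $V$ is a convergent Puiseux series in $y$ plus a multiple of $y^2\ln y$.

*Class II: both types are exponential.* Rescale and shift $a$ and $b$ so that the leading monomials of $x$ and $\sigma$ are $e^a$ and $e^b$. Then $a-\ln x$ and $b-\ln\sigma$ are convergent Puiseux series in $1/x$ and $1/\sigma$ that vanish at infinity.

The difference $b-a$ is an algebraic function of $a$. It is nonconstant because $\xi$ and $\zeta$ are independent, and it has a finite limit by (2.2). Hence

$$b-a=\text{const}-c\,a^{-k}+\dots,\qquad k\in\mathbb Q_{>0},\quad c\neq0 .$$

It follows that $W=\sigma/x=W_\infty(1-c\,u^{-k}+\dots)$, and $c$ is real because $W$ is real. All the series involved converge, so this expansion can be differentiated.

Equation (2.1) gives $V_{,u}+2V=2V_0W$. L'Hôpital's rule, applied to this equation and its derivatives, shows that $V-V_\infty$ and its derivatives are asymptotic to $V_0(W-W_\infty)$ and its derivatives. We have proved the following.

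**Theorem 2.** *An elementary model with a plateau and a nonconstant potential belongs to exactly one of two classes.*

*In class I, $F_{,R}$ is an algebraic function of $R$, and*

$$1-V/V_\infty\sim c\,y^{s}\ \ \text{with }s\in\mathbb Q_{>0},\qquad\text{or}\qquad 1-V/V_\infty\sim c\,y^2\ln(1/y). \tag{4.3}$$

*In class II, $F_{,R}$ and $R$ are Laurent polynomials in $e^a$ and $e^b$ respectively, where $a$ and $b$ are algebraically related, and*

$$1-V/V_\infty\sim c\,u^{-k}\ \ \text{with }k\in\mathbb Q_{>0}. \tag{4.4}$$

*In each case $c\neq0$, and the asymptotic relation can be differentiated.*

Consider the E-model $V\propto(1-y^{1/\sqrt\alpha})^2$ and the T-model $V\propto\tanh^2[\phi/(\sqrt{6\alpha}M_{Pl})]$. Both have $s=1/\sqrt\alpha$, so Theorem 2 excludes an elementary dual for irrational $\sqrt\alpha$. For rational $\sqrt\alpha$ the function $U$ is algebraic, and so is its Legendre transform. Thus *these models have an elementary $F(R)$ if and only if $\sqrt\alpha\in\mathbb Q$.*

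Similarly, adding $R^p$ with real irrational $p<2$ to (1.1) never gives an elementary potential. The plateau is then approached exponentially, but $F_{,R}$ is not algebraic.

### 4.2 The inflationary parameters

The inflaton rolls off the plateau toward smaller $\phi$ when $c>0$. In class I we have $\ell_{,u}\sim-s\ell$, with $s=2$ in the logarithmic case. Equation (2.3) gives $\ell\sim3/(2sN_e)$, so

$$n_s\simeq1-\frac{2}{N_e},\qquad r\simeq\frac{12}{s^2N_e^2}. \tag{4.5}$$

The plateau models of Ref. [3] have $s=1$ or $s=1/2$. The second value accounts for the fourfold increase of $r$ found there.

In class II we have $\ell\sim kc\,u^{-k-1}$ and $u^{k+2}\sim\frac23k(k+2)cN_e$. This gives the standard inverse-power predictions [15],

$$n_s\simeq1-\frac{2(k+1)}{(k+2)N_e},\qquad r\simeq\frac{12\left[\frac23k(k+2)cN_e\right]^{2/(k+2)}}{(k+2)^2N_e^2}. \tag{4.6}$$

In both classes, $N_e(1-n_s)$ tends to a rational number in $(1,2]$.

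## 5 New extensions of the Starobinsky model

### 5.1 Class I

For rational $s>0$, take

$$V=V_0(1-\psi)^2,\qquad \psi=y\left[\frac{(1+\delta)\,y}{y+\delta}\right]^{s-1}. \tag{5.1}$$

This equals (1.1) at $\delta=0$ and has the exponent $s$ for every $\delta>0$. The function $U$ is algebraic, so $f$ is algebraic too.

Let $g=1-\psi$, $\theta=\delta/(y+\delta)$ and $\kappa=1+(s-1)\theta>0$, and let primes denote $d/du$. Then $g'=\kappa\psi>0$ and $g=0$ at $y=1$. So $V$ increases from a Minkowski vacuum at $x=1$, $\sigma=0$.

Using $\theta'=\theta(1-\theta)$, we find

$$U_{,xx}=g'^2+g\,(g''+3g'+g),\qquad g''+3g'+g=1+\psi+(s-1)(2-s\theta)\,\theta\psi . \tag{5.2}$$

For $0<y\leqslant1$ we have $\psi\leqslant y+\delta$, and hence $\theta\psi\leqslant\delta$. Therefore $f_{,\sigma\sigma}=1/U_{,xx}>0$ whenever $\delta\,|s-1|(s+2)<1$, and the extension is admissible in this range.

### 5.2 Class II

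Equation (3.6) shows how to construct these models. In this subsection primes denote $d/d\tau$. For the leading monomials $e^a$ and $e^b$, put $a=\tau-\Gamma$, $b=\tau+\Gamma$ and $C=(1+h)/2$. Then (3.6) becomes

$$\Gamma'=h+\tfrac12h', \tag{5.3}$$

where $\Gamma$ and $h$ are algebraic in $\tau$. Its general solution is $h=H'$ and $\Gamma=H+\frac12H'$, with an arbitrary algebraic function $H$.

Conversely, given a solution of (5.3) with $\Gamma(0)=0$, define

$$x=e^{\tau-\Gamma},\qquad 1+\sigma=e^{\tau+\Gamma},\qquad f=\tfrac12\left[e^{2\tau}(1+h)-1-h(0)\right]. \tag{5.4}$$

Then $f'=e^{2\tau}(1+\Gamma')=x\sigma'$, as (2.1) requires. Provided $|\Gamma'|<1$, the parameter $\tau$ is an algebraic function of $\ln x$ and also of $\ln(1+\sigma)$. Both $F$ and $V$ are therefore elementary.

For rational $k>0$, choose

$$z=1+\frac{2\tau}{k+1},\qquad h=\frac{\delta}{z^{k+1}},\qquad \Gamma=\frac\delta2\left[\frac1k-\frac{k+1}{k\,z^{k}}+\frac1{z^{k+1}}\right]. \tag{5.5}$$

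Here $\Gamma'=\delta(z-1)/z^{k+2}$, which agrees with (5.3), and $\delta=0$ gives the Starobinsky model. From (5.4),

$$f_{,\sigma\sigma}=e^{-2\Gamma}\,\frac{1-\Gamma'}{1+\Gamma'} . \tag{5.6}$$

On $z\geqslant1$ the function $\Gamma'$ is nonnegative and peaks at $z=(k+2)/(k+1)$. The conditions (1.2) thus hold for all $R\geqslant0$ if

$$0\leqslant\delta<\frac{(k+2)^{k+2}}{(k+1)^{k+1}} . \tag{5.7}$$

The point $\tau=0$ is regular, with $f=0$ and $f_{,\sigma}=f_{,\sigma\sigma}=1$. So $F$ is analytic at $R=0$, and the scalaron mass is exactly $m$.

The potential is

$$V=V_0\left[(1-h)\,e^{2\Gamma}-2y+(1+\delta)\,y^2\right], \tag{5.8}$$

and its slope is

$$V_{,u}=2V_0y^2\Delta,\qquad \Delta=x\sigma-2U=x-1+\delta\left(\frac{e^{2\tau}}{z^{k+1}}-1\right). \tag{5.9}$$

Since $z^{k+1}\leqslant e^{2\tau}$, we have $\Delta>0$ for $\phi>0$. For $\delta>0$ the potential has the form (4.4), with

$$V_\infty=V_0e^{\delta/k},\qquad c=\delta\,\frac{k+1}{k}\left(\frac{k+1}{2}\right)^{k}.$$

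Together with Sec. 5.1, this proves that the sets of exponents in Theorem 2 cannot be reduced.

**Theorem 3.** *Every rational $s>0$ in (4.3) and every rational $k>0$ in (4.4) occurs in an elementary admissible extension of the Starobinsky model. In particular, every rational number in $(1,2]$ occurs as the limit of $N_e(1-n_s)$.*

### 5.3 A class II model in radicals

The equations for $z$ in (5.4) are cubic for $k=1$ and quartic for $k=2$. These two models are therefore explicit in the narrower sense of Ref. [3].

For $k=1$ we have $z=1+\tau$, $\Gamma=\frac\delta2(1-1/z)^2$ and $0\leqslant\delta<27/4$. The equation $\tau-\Gamma=L$ becomes

$$z^3-\left(1+L+\tfrac\delta2\right)z^2+\delta z-\tfrac\delta2=0. \tag{5.10}$$

By monotonicity it has exactly one root $z\geqslant1$ for $L\geqslant0$. This is its largest real root,

$$Z(L,\delta)=B+\sqrt[3]{q+\sqrt{q^2-p^3}}+\sqrt[3]{q-\sqrt{q^2-p^3}}, \tag{5.11}$$

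where

$$B=\frac{1+L+\delta/2}{3},\qquad p=B^2-\frac\delta3,\qquad q=B^3-\frac{\delta B}{2}+\frac\delta4 .$$

The cube roots are the real ones if $q^2>p^3$ and the principal ones otherwise. The equation $\tau+\Gamma=L$ is solved by $Z(L,-\delta)$. The two descriptions of the model are thus

$$F(R)=V_0\left[e^{2(z-1)}\Big(1+\frac{\delta}{z^2}\Big)-1-\delta\right],\qquad z=Z\!\left(\ln\Big(1+\frac{R}{3m^2}\Big),-\delta\right), \tag{5.12}$$

$$V(\phi)=V_0\left[\Big(1-\frac{\delta}{z^2}\Big)e^{\delta(1-1/z)^2}-2y+(1+\delta)y^2\right],\qquad z=Z\!\left(\sqrt{\tfrac23}\,\frac{\phi}{M_{Pl}},\delta\right). \tag{5.13}$$

At large curvature $F\simeq V_0e^{-\delta}\sigma^2(1+2\delta/\ln\sigma)$, so the coefficient of $R^2$ approaches a constant logarithmically. For $\delta>0$, Eq. (4.6) gives $n_s\simeq1-4/(3N_e)$ at large $N_e$.

At finite $N_e$ we use $\ell=\Delta/U$ and $U_{,u}=2U+\Delta$. Equation (2.3) becomes

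$$n_s=1-\frac83\ell-2\ell^2+\frac{4}{3U}\left(x+\frac{2e^{2\tau}\Gamma'}{1-\Gamma'}\right),\qquad \frac{dN_e}{d\tau}=\frac{3(1-\Gamma')}{2\ell}, \tag{5.14}$$

where $2U=e^{2\tau}(1-\delta/z^2)-2x+1+\delta$.

Table 1 lists values of $n_s$ and $r$ obtained by substitution in these formulas. The e-fold number was estimated by hand with Simpson's rule. For example, at $\delta=1$ inflation ends at $\tau\approx0.96$, and $dN_e/d\tau\approx0.80$, $2.69$, $6.52$, $12.9$, $21.7$, $32.5$ at $\tau=1,\dots,6$.

**Table 1.** Slow-roll predictions of the model (5.12) at $N_e\approx54$. A star denotes horizon exit.

| $\delta$ | $\tau_*$ | $\phi_*/M_{Pl}$ | $n_s$ | $r$ |
|---|---|---|---|---|
| 0 | 4.35 | 5.33 | 0.9642 | 0.0036 |
| 0.1 | 4.50 | 5.47 | 0.9665 | 0.0043 |
| 0.5 | 5.10 | 6.03 | 0.9721 | 0.0077 |
| 1 | 5.82 | 6.68 | 0.9744 | 0.012 |
| 2 | 7.10 | 7.75 | 0.9742 | 0.022 |

The entry $\delta=0.1$ lies within $1\sigma$ of the CMB-only tilt quoted in Sec. 1. The last three entries lie within $1\sigma$ of both values that include DESI data. All entries satisfy $r<0.034$. For $\delta=1$, the amplitude $A_s=2V/(3\pi^2M_{Pl}^4r)=2.1\times10^{-9}$ gives $m\approx1.6\times10^{-5}M_{Pl}$.

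At $\delta=1$ and $\tau_*=6$ we find $N_e\approx60$ and $n_s\approx0.9770$, so the running is about $-5\times10^{-4}$. This is $1.3\sigma$ below the ACT value $0.0062\pm0.0052$ [12]. The quintic model of Ref. [14] reaches a positive running, but it has three deformation parameters and a potential with a maximum.

## 6 Conclusion

We have replaced the list of examples in Ref. [3] by a structure theorem for all elementary models and a classification of their plateaus. The elementary extensions of the Starobinsky model are far more numerous than was expected there, since they depend on arbitrary algebraic functions. Their asymptotic behaviour is nevertheless rigid: only the forms (4.3) and (4.4) occur, and all positive rational exponents are realized.

Class II shows that explicit solvability and a plateau do not force $n_s\simeq1-2/N_e$. The model (5.12) reaches the higher tilt favoured by CMB and DESI data with one parameter of order unity. It has no hilltop, is stable at all nonnegative curvatures, and is analytic at $R=0$, unlike the $R^{3/2}$ model.

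Theorem 2 concerns the limit $\phi\to\infty$ and does not by itself bound the observables at fixed $N_e$. For general $s$ and $k$, the models of Theorem 3 involve algebraic functions that need not be expressible in radicals, and we have not determined which exponents radicals alone can reach. The comparison with data is at leading order in slow roll, and reheating in the new models remains to be studied.
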